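# A short proof of the complex Basmajian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. M. He proved that the Basmajian series of a Schottky group converges absolutely exactly when the limit set has Hausdorff dimension less than one. She also proved that Basmajian's identity holds on the component of this locus containing the Fuchsian marking. We prove both statements from two short lemmas of real analysis, without thermodynamic formalism, Patterson–Sullivan theory or analytic continuation. The proof gives the identity on the whole locus, and for each boundary component separately. We also prove He's two theorems on quadratic Julia sets.

## 1. Introduction

### Statements

Let $\Sigma$ be a compact connected oriented hyperbolic surface with nonempty geodesic boundary. Fix a free basis of $F=\pi_1\Sigma$, and call its elements and their inverses *letters*.

A representation $\rho:F\to\mathrm{PSL}(2,\mathbb C)$ is *Schottky* if there are pairwise disjoint closed Jordan discs $D_a\subset\hat{\mathbb C}$, one for each letter, such that $\rho(a)$ maps the complement of $D_{a^{-1}}$ onto the interior of $D_a$. The discs need not be round. The holonomy $\rho_0$ of $\Sigma$ is a Schottky representation, called the *Fuchsian marking*. (This is part of the definition in [H1], and holds for every basis by [Ch].)

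Let $\alpha_1,\dots,\alpha_k\in F$ represent the boundary components, with the boundary orientation. Let $\mathcal L_{p,q}$ be a set of representatives for $\langle\alpha_p\rangle\backslash F/\langle\alpha_q\rangle$, omitting the trivial double coset when $p=q$.

Given a Schottky representation $\rho$, write $\alpha_p^+$ and $\alpha_p^-$ for the attracting and repelling fixed points of $\rho(\alpha_p)$. The *complex length* $l=l(\rho(\alpha_p))$ is defined modulo $2\pi i$ by requiring that $\operatorname{Re}l>0$ and that $\rho(\alpha_p)$ be conjugate to $z\mapsto e^lz$. Put
$$
c_{p,q}(w)=[\alpha_p^+,\alpha_p^-;w\alpha_q^+,w\alpha_q^-],
\qquad
[z_1,z_2;z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
$$
In a series of logarithms, all but finitely many are understood to be principal values. We write $\dim$ for Hausdorff dimension and $\mathcal H^s$ for Hausdorff measure.

**Theorem A.** *Let $\rho$ be any Schottky representation, with limit set $\Lambda$, and fix $p$.*

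*(a) For $s>0$, the series $\sum_q\sum_{w\in\mathcal L_{p,q}}|\log c_{p,q}(w)|^s$ converges if and only if $\dim\Lambda<s$.*

*(b) If $\dim\Lambda<1$, then*
$$
l(\rho(\alpha_p))=\sum_{q=1}^k\ \sum_{w\in\mathcal L_{p,q}}\log c_{p,q}(w)\pmod{2\pi i}.\tag{1}
$$

*(c) Suppose $\dim\Lambda<1$. Continue the length and the logarithms from their real values at $\rho_0$ along any path of Schottky representations ending at $\rho$. Then all but finitely many of the resulting logarithms are principal, and (1) holds exactly.*

For $c$ outside the Mandelbrot set, let $J$ be the Julia set of $z^2+c$. Let $T_1=\sqrt{z-c}$ and $T_2=-T_1$ be the two inverse branches on the domain bounded by the equipotential through $c$, and let $z_1$ be the fixed point of $T_1$. For a word $w$ in $T_1,T_2$, let $\eta(w)$ count the occurrences of $T_2$, and put
$$
\gamma(w)=(-1)^{\eta(w)}\bigl(wT_1(-z_1)-wT_2(-z_1)\bigr).
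$$

**Theorem B.** *For $s>0$, the series $\sum_w|\gamma(w)|^s$ converges if and only if $\dim J<s$. If $\dim J<1$, then $\sum_w\gamma(w)=2z_1$.*

### Previous results

For $\rho=\rho_0$, formula (1) is Basmajian's identity [Bas]. The main theorem of He [H1, Theorems 3.8 and 3.10] concerns the sum of (1) over $p$. It says that the series converges absolutely if and only if $\dim\Lambda<1$, and that the identity holds on the path component of $\rho_0$ in the locus $\{\dim\Lambda<1\}$. Theorem B with $s=1$ is [H1, Theorems 4.3 and 4.4].

He proves the convergence criterion using normal forms for double cosets, the Ruelle–Perron–Frobenius theorem and Bowen's dimension formula. She then uses analyticity of the dimension and locally uniform convergence to continue Basmajian's identity analytically. Tan, Wong and Zhang [TWZ] had extended McShane's identity by analytic continuation earlier.

The later treatments I know use comparable tools. In [H2] the criterion is derived again by transfer operators, along with counting results that cover all exponents $s$. In [H3], convergence for hyperconvex Anosov representations is deduced from the equality of dimension and critical exponent. The identity is again obtained by continuation, on one path component.

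Direct proofs are known in two other settings: for Hitchin representations, where all terms are positive [VY], and over non-Archimedean fields, where the sum is finite [HW].

### What is new

The main contribution is the proof. Lemma 1 replaces all of the dimension theory, including the borderline case $\dim\Lambda=1$. Lemma 2 replaces both the real identity and its analytic continuation. Parts (a) and (b) are proved for one representation at a time, so no estimate has to be uniform in $\rho$.

As a result, the path component hypothesis disappears, and the path in (c) may leave the locus $\{\dim\Lambda<1\}$. I make no claim about whether that locus is connected.

The ideas behind the lemmas are classical. Lemma 1 iterates a single efficient cover, as in Bowen [Bo] and in the implicit method of McLaughlin [Mc] and Falconer [F]. Lemma 2 is a case of the Banach–Zarecki theorem, which we prove by counting level crossings in the manner of Banach [Ban]. Describing the terms as increments of a logarithmic cross ratio across gaps follows [Bas] and [VY].

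We assume only textbook facts, stated where they are used: the topological coding of the two kinds of Cantor set, the convex hull description of $\widetilde\Sigma$, and, for Theorem B, compactness of normalized univalent functions. None of these concerns dimension or summability.

## 2. Two lemmas

Let $X$ be either $\{1,2\}^{\mathbb N}$ or the space of infinite reduced words in the letters of $F$. A *word* is a finite, possibly empty, prefix of an element of $X$. The *cylinder* $[w]$ consists of the elements with prefix $w$. Let $X_w$ be the set of $x\in X$ for which the concatenation $wx$ lies in $X$.

Identify $X$, by a homeomorphism, with a compact set $\Lambda\subset\mathbb C$. Let $r(w)$ be the Lipschitz constant of $x\mapsto wx$ on $X_w$. Whenever $uv$ and $w$ are words,
$$
r(uv)\le r(u)r(v),\qquad \operatorname{diam}[w]\le r(w)\operatorname{diam}\Lambda.\tag{2}
$$
We say that $\Lambda$ has *bounded distortion* if every $r(w)$ is finite and there is $\kappa>0$ such that
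$$
|wx-wy|\ge\kappa\, r(w)\,|x-y|\qquad\text{for all words } w \text{ and all } x,y\in X_w.\tag{3}
$$

**Lemma 1.** *If $\Lambda$ has bounded distortion and $s>0$, then*
$$
\dim\Lambda<s\iff\mathcal H^s(\Lambda)=0\iff\sum_w r(w)^s<\infty .
$$

*Proof.* The first condition implies the second by definition. The third implies the second by (2), on covering $\Lambda$ with the cylinders of length $m\to\infty$. It therefore suffices to show that $\mathcal H^s(\Lambda)=0$ implies $\sum_w r(w)^t<\infty$ for some $t\in(0,s)$. Indeed, this gives both the third condition and $\dim\Lambda\le t$.

Let $\delta>0$ be the least distance between points with different first letters. Since $\Lambda$ is compact and $\mathcal H^s(\Lambda)=0$, it has a finite cover by nonempty relatively open sets $U_i$ with
$$
\sum_i(\operatorname{diam}U_i)^s<(\kappa\delta)^s.
$$
Let $w_i$ be the longest common prefix of the points of $U_i$. It is finite because $\Lambda$ has no isolated points. The set $U_i$ contains points $w_ix$ and $w_iy$ where $x$ and $y$ have different first letters. So (3) gives $\operatorname{diam}U_i\ge\kappa\delta\,r(w_i)$, and hence $\sum_i r(w_i)^s<1$. In particular, no $w_i$ is empty. As the sum has finitely many terms,
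$$
\theta:=\sum_i r(w_i)^t<1\quad\text{for some } t\in(0,s).
$$

The cylinders $[w_i]$ cover $X$, so every word of length at least $M=\max_i|w_i|$ begins with some $w_i$. Thus every word has the form $w_{i_1}\cdots w_{i_j}v$ with $j\ge0$ and $|v|<M$. By (2),
$$
\sum_w r(w)^t\le\sum_{j\ge0}\theta^j\sum_{|v|<M}r(v)^t<\infty.\qquad\blacksquare
$$

**Lemma 2.** *Let $K\subset\mathbb R$ be compact, with minimum $a$ and maximum $b$, and let $(x_j,y_j)$ be the components of $[a,b]\setminus K$. Let $f:K\to\mathbb C$ be continuous, with $\mathcal H^1(f(K))=0$ and $\sum_j|f(y_j)-f(x_j)|<\infty$. Then*
$$
f(b)-f(a)=\sum_j\bigl(f(y_j)-f(x_j)\bigr).
$$

*Proof.* The hypotheses pass to real and imaginary parts, so assume $f$ is real. Let $\chi_t$ be the indicator function of $\{x\in K:f(x)>t\}$.

If $t\notin f(K)$, the sets $\{\chi_t=0\}$ and $\{\chi_t=1\}$ are compact, so they are at least some $\varepsilon>0$ apart. The finitely many intervals $(x_j,y_j)$ of length at least $\varepsilon$ cut $K$ into finitely many compact pieces. On each piece $\chi_t$ is constant, since a closest pair of points with different values would bound another such interval. Hence, for almost every $t$,
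$$
\chi_t(b)-\chi_t(a)=\sum_j\bigl(\chi_t(y_j)-\chi_t(x_j)\bigr).
$$
Now integrate over $t\in\mathbb R$. The function $t\mapsto\chi_t(y)-\chi_t(x)$ has integral $f(y)-f(x)$ and $L^1$ norm $|f(y)-f(x)|$, so Fubini's theorem gives the result. $\blacksquare$

## 3. Proof of Theorem A

We use the standard coding of a Schottky limit set [Ma]. For $a_1a_2\cdots\in X$, the discs $\rho(a_1\cdots a_{m-1})D_{a_m}$ are nested, and their diameters tend to zero uniformly. Their intersection defines the unique $F$-equivariant homeomorphism $\varphi_\rho:X\to\Lambda$.

Conjugate $\rho$ so that $\infty$ lies outside all the discs $D_a$, and identify $X$ with $\Lambda\subset\mathbb C$. For $x\in\Lambda$, write $\tilde x=\varphi_{\rho_0}(x)$ for the corresponding point of the Fuchsian limit set $\Lambda_0$. By equivariance, this correspondence preserves attracting and repelling fixed points.

### Step 1. Bounded distortion

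Let $w$ be a word with last letter $a$. The pole $\zeta=\rho(w)^{-1}(\infty)$ lies in $D_{a^{-1}}$, while $X_w$ lies in the other discs. So $|x-\zeta|$ is bounded above and below by positive constants independent of $w$ and of $x\in X_w$. Writing $\rho(w)z=A+B/(z-\zeta)$, we have
$$
\frac{|wx-wy|}{|x-y|}=\frac{|B|}{|x-\zeta|\,|y-\zeta|}.
$$
All these quotients are therefore uniformly comparable to $|B|$. This proves (3), so Lemma 1 applies.

### Step 2. The terms are increments across gaps

The universal cover $\widetilde\Sigma$ is the hyperbolic convex hull of $\Lambda_0$. Its boundary lines correspond to the cosets $w\langle\alpha_q\rangle$, for $1\le q\le k$, and they cut off the arcs of the circle complementary to $\Lambda_0$. Call the pair
$$
(x,y)=(w\alpha_q^+,w\alpha_q^-)
$$
a *gap*. Thus $F$ permutes the gaps, and the pairs $\{\tilde x,\tilde y\}$ are exactly the pairs of endpoints of the complementary arcs.

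Conjugate $\rho_0$ in $\mathrm{PGL}(2,\mathbb R)$ so that $\rho_0(\alpha_p)z=\lambda z$ with $\lambda>1$, and $1\in\Lambda_0\subset[0,\infty]$. Direct each boundary line from its repelling to its attracting endpoint. The upward imaginary axis has $\widetilde\Sigma$ on its right, and hence so does every boundary line. The others are semicircles with $\widetilde\Sigma$ outside, so they run from right to left. Thus every gap other than $(\alpha_p^+,\alpha_p^-)$ satisfies $0<\tilde x<\tilde y<\infty$.

Let $o\in\Lambda$ be the point with $\tilde o=1$. Put
$$
K=\{x\in\Lambda:1\le\tilde x\le\lambda\},
$$
and let $G$ be the set of gaps with both ends in $K$. In the order inherited from $\mathbb R$, the first and last points of $K$ are $o$ and $\alpha_po$. Apart from $(\alpha_p^+,\alpha_p^-)$, each $\langle\alpha_p\rangle$-orbit of gaps meets $G$ exactly once. So $G$ is in bijection with $\bigsqcup_q\mathcal L_{p,q}$.

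Let $h(z)=[\alpha_p^+,\alpha_p^-;o,z]$. This is the Möbius map sending $\alpha_p^-,o,\alpha_p^+$ to $0,1,\infty$. On $K$ it is bi-Lipschitz and bounded away from $0$ and $\infty$. If $(x,y)\in G$ corresponds to $w\in\mathcal L_{p,q}$, then
$$
c_{p,q}(w)=\frac{h(y)}{h(x)},\qquad e^{l(\rho(\alpha_p))}=\frac{h(\alpha_po)}{h(o)}.\tag{4}
$$

Let $f:K\to\mathbb C$ be any continuous logarithm of $h$. One exists because $K$ splits into finitely many relatively clopen pieces of arbitrarily small diameter.

As $(x,y)$ runs through $G$, the lengths $\tilde y-\tilde x$ tend to zero, so $f(y)-f(x)\to0$ by uniform continuity. Hence, with finitely many exceptions, $f(y)-f(x)$ is the principal value of $\log c_{p,q}(w)$, and
$$
|f(y)-f(x)|\asymp\Bigl|\frac{h(y)}{h(x)}-1\Bigr|\asymp|x-y|,\tag{5}
$$
with constants independent of the gap.

### Step 3. Proof of (a)

By (5), we must show that $\sum_G|x-y|^s<\infty$ if and only if $\dim\Lambda<s$.

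Suppose $\dim\Lambda<s$. Only finitely many gaps, say $N$, have ends with different first letters, because the corresponding arcs of the circle are disjoint and have length bounded below. If the ends of a gap have longest common prefix $w$, then $w^{-1}$ carries that gap to one of these $N$. So (2) and Lemma 1 give
$$
\sum_G|x-y|^s\le N(\operatorname{diam}\Lambda)^s\sum_w r(w)^s<\infty .
$$

Conversely, suppose the sum over $G$ converges. Since $\Lambda_0$ is a Cantor set in a circle, every nonempty open subset of $\Lambda$ contains both ends of some gap. For each letter $a$, choose a gap $(x_a,y_a)$ in $[a]$, and put $\varepsilon=\min_a|x_a-y_a|$. Given a word $w$, choose $a$ with $wa$ reduced. By (3), $(wx_a,wy_a)$ is a gap in $[w]$ whose ends are at least $\kappa\varepsilon\,r(w)$ apart.

The open set $\{x:1<\tilde x<\lambda\}$ is nonempty, since otherwise $\Lambda_0$ would be countable. So $K$ contains a cylinder $[u]$. Let $G_m$ consist of the gaps in $G$ whose ends share their first $m$ letters. These sets decrease to the empty set. Cylinders of equal length are disjoint, so
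$$
(\kappa\varepsilon)^s\sum_{|w|=m,\ [w]\subset[u]}r(w)^s\ \le\ \sum_{G_m}|x-y|^s\ \longrightarrow\ 0\qquad(m\to\infty).
$$
By (2), $\mathcal H^s([u])=0$.

For every $x\in X$ there is a letter $a$ with $uax$ reduced. Hence the countably many Möbius images $\rho(g)[u]$, $g\in F$, cover $\Lambda$. Thus $\mathcal H^s(\Lambda)=0$, and Lemma 1 gives $\dim\Lambda<s$.

### Step 4. Proof of (b)

Let $\dim\Lambda<1$. Locally, $f$ agrees with a holomorphic branch of $\log h$, so it is locally Lipschitz and $\mathcal H^1(f(K))=0$. By (a), its increments across the gaps in $G$ are absolutely summable. Regard $K$ as a subset of $\mathbb R$ through $x\mapsto\tilde x$. Lemma 2 gives
$$
f(\alpha_po)-f(o)=\sum_{(x,y)\in G}\bigl(f(y)-f(x)\bigr).\tag{6}
$$
By (4), this is (1).

### Step 5. Proof of (c)

We only have to choose $f$ suitably. First, $\varphi_\rho$ depends continuously on $\rho$ in the uniform topology. To see this, for each basis element $g$ keep $D_{g^{-1}}$ fixed and replace $D_g$ by $\rho'(g)\rho(g)^{-1}D_g$. This gives Schottky discs for every $\rho'$ near $\rho$. For large $m$, the finitely many discs of level $m$ for $\rho$ are all small, and they move continuously with $\rho'$. Hence $\varphi_{\rho'}\to\varphi_\rho$ uniformly as $\rho'\to\rho$.

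Now let $(\rho_t)_{0\le t\le1}$ be the given path. For $x\in K$, let $h_t(x)$ be the cross ratio of the images of $\alpha_p^+,\alpha_p^-,o,x$ under $\varphi_{\rho_t}$. This is a continuous map $[0,1]\times K\to\mathbb C^*$, with $h_0(x)=\tilde x>0$ and $h_1=h$. By homotopy lifting, it has a continuous logarithm $f_t(x)$ with $f_0$ real.

The continued logarithms are then $f_1(y)-f_1(x)$, and the continued length is $f_1(\alpha_po)-f_1(o)$. Take $f=f_1$ in Step 2 and in (6). $\blacksquare$

**Remark.** Basmajian's identity was not used, and the proof recovers it. For $\rho=\rho_0$ the terms are the lengths of disjoint subintervals of $[0,\log\lambda]$, so the series converges. Then (a) gives $\dim\Lambda_0<1$, and (b) gives the identity.

## 4. Proof of Theorem B

We recall the standard picture [CG]. The equipotential through $c$ bounds a Jordan domain $U\supset J$ with $c\notin U$. The branches $T_1,T_2$ map $U$ univalently onto disjoint, relatively compact subsets of $U$. They therefore contract its hyperbolic metric uniformly. This identifies $J$ with $\{1,2\}^{\mathbb N}$, in such a way that $T_i$ prefixes the letter $i$.

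By Koebe's distortion theorem, the univalent functions $g$ on $U$ with $g(z_1)=0$ and $g'(z_1)=1$ form a compact family. The quotient $(g(x)-g(y))/(x-y)$, extended by $g'(x)$ on the diagonal, is continuous in $(g,x,y)$ and never zero. Its modulus is thus bounded above and below for $x,y\in J$. Applying this to $g=(w-w(z_1))/w'(z_1)$ gives
$$
|wx-wy|\asymp|w'(z_1)|\,|x-y|\qquad(x,y\in J),
$$
uniformly in $w$. So $J$ has bounded distortion.

Since $-z_1=T_2(z_1)\in J$, the points $T_1(-z_1)$ and $T_2(-z_1)$ are distinct points of $J$. Hence $|\gamma(w)|\asymp r(w)$, and Lemma 1 gives the convergence criterion.

For the identity, put $\Delta(w)=(-1)^{\eta(w)}\bigl(w(z_1)-w(-z_1)\bigr)$. From $T_1(z_1)=z_1$ and $T_2(z_1)=-z_1$ we get
$$
\gamma(w)=\Delta(w)-\Delta(wT_1)-\Delta(wT_2).
$$
The partial sums therefore telescope:
$$
\Bigl|\,2z_1-\sum_{|w|<m}\gamma(w)\Bigr|=\Bigl|\sum_{|w|=m}\Delta(w)\Bigr|\le2|z_1|\sum_{|w|=m}r(w).
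$$
If $\dim J<1$, the right side tends to zero by Lemma 1. $\blacksquare$

The labelling of the two branches played no role. Exchanging them gives the second identity of [H1, §4.2], which was obtained there by monodromy.
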